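\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{G_{\mathcal{L}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Lacunary hyperbolic doubles]{The Word and Conjugacy Problems in Lacunary Hyperbolic Doubles of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Darbinyan. For every recursively enumerable language $\cL$ there is a lacunary hyperbolic group whose conjugacy problem is almost linear time equivalent to membership in $\cL$, while its word problem and all its individual conjugacy problems can be solved in almost linear time.

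Our group is the double of a free group along a malnormal subgroup, and the algorithms come from normal forms in amalgamated products. No small cancellation theory is used. The time bounds improve from $O(n^{1+\varepsilon})$ to $O(n\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. The \emph{word problem} asks whether a given word over $X^{\pm1}$ is trivial in $G$, and the \emph{conjugacy problem} asks whether two given words are conjugate in $G$. Fixing the first of the two words to represent an element $g_0$, one gets the \emph{individual conjugacy problem} $ICP(g_0)$. In a hyperbolic group all these problems have linear time solutions \cite{EH}.

A finitely generated group is \emph{lacunary hyperbolic} if one of its asymptotic cones is an $\mathbb{R}$-tree. Olshanskii, Osin and Sapir, who introduced this class, asked whether decidability of the word problem forces decidability of the conjugacy problem in it \cite[Problem 7.5]{OOS}. Darbinyan \cite[Theorem 2.4]{Dar} showed that it does not. In fact, the conjugacy problem can have the complexity of any recursively enumerable language, even when every individual conjugacy problem is solvable in almost linear time.

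Darbinyan's group is the limit of a chain in which HNN-extensions alternate with small cancellation quotients of hyperbolic groups. Its analysis requires Olshanskii's theory of contiguity diagrams, a hierarchy of parameters, a reduction algorithm that works uniformly along the chain, and a simultaneous induction on seven properties. In this paper we prove the same theorem with a single amalgamated product of two free groups. The algorithms work directly in this amalgam, and hyperbolicity enters only in checking that the group is lacunary hyperbolic.

\section{Main results}

Let $\cA$ be a finite alphabet, let $\cA^*$ be the set of positive words over it, and let $w_1,w_2,\ldots$ be an effective enumeration of a language $\cL\subseteq\cA^*$ without repetitions. Take two new letters $a,c$, and let $X$ consist of $\cA\cup\{a,c\}$ and a barred copy of this set. The group we study is
\begin{equation}\label{eq-group}
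\GL=\big\langle X \;\big|\; a^{n_i}\,w_ic\,a^{-n_i}=\bar a^{\,n_i}\,\bar w_i\bar c\,\bar a^{\,-n_i},\quad i=1,2,\ldots\big\rangle ,
\end{equation}
where the integers $n_i$ grow quickly and $n_i$ is at least the time needed to find $w_i$. The words $wc$ and $\bar w\bar c$ turn out to be conjugate exactly when $w\in\cL$. Up to powers and conjugation, these are the only hard instances of the conjugacy problem.

\subsection{Main theorem}
We write $\|W\|$ for the length of a word. The length of a pair of words is the sum of their lengths. Time is measured on deterministic multitape Turing machines, and $O$-estimates allow an additive constant. \emph{Almost $f(n)$ time} means time $O(n^\varepsilon f(n))$ for every $\varepsilon>0$.

\begin{definition}\label{def-reduction}
A language $\cL_1$ \emph{strongly reduces} to a language $\cL_2$ in a given time if there is a map $\phi$, computable in that time, such that $\|\phi(x)\|=O(\|x\|)$ and $x\in\cL_1\Leftrightarrow\phi(x)\in\cL_2$. If $\cL_2$ or its complement is empty, $\phi$ may return the answer instead.
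\end{definition}

\begin{remark}
Some convention like the last one is unavoidable, since the conjugate pair $(1,1)$ cannot be mapped into an empty language. Also, we read the condition $\phi(\cL_1)=\cL_2$ printed in \cite{Dar} as an inclusion, since a finite language cannot be mapped onto the set of all conjugate pairs.
\end{remark}

\begin{theorem}\label{thm-main}
For every finite alphabet $\cA$ and every recursively enumerable $\cL\subseteq\cA^*$ there is a lacunary hyperbolic group $\GL$ with the following properties.
\begin{enumerate}
\item[(I).] Its word problem is decidable in time $O(n\log n)$.
\item[(II.i).] Its conjugacy problem strongly reduces to $\cL$ in time $O(n\log n)$.
\item[(II.ii).] $\cL$ strongly reduces to its conjugacy problem in time $O(n)$.
\item[(II.iii).] For each $g_0\in\GL$, the problem $ICP(g_0)$ is decidable in time $O(n\log n)$.
\end{enumerate}
\end{theorem}

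\begin{corollary}\label{cor-time}
Let $f$ be non-decreasing, with $f(n)\ge n$. If $\cL\in DTime(f(n))$, then the conjugacy problem in $\GL$ is decidable in almost $f(n)$ time. If the conjugacy problem in $\GL$ is in $DTime(f(n))$, regardless of the finite generating set, then so is $\cL$.
\end{corollary}

Together these statements give \cite[Theorem 2.4]{Dar}, with $O(n\log n)$ in place of almost linear time. We do not reprove the other results of \cite{Dar}, such as those on verbally complete groups, Tarski monsters, and groups in which every non-trivial individual conjugacy problem is undecidable.

\subsection{Earlier work}
Presentation \eqref{eq-group} is a variation on Higman's group with undecidable word problem \cite{Hig}, which is defined by the relations $a^nca^{-n}=\bar a^n\bar c\bar a^{-n}$ for $n$ in a recursively enumerable set. The idea of conjugating a code word to a copy of itself by a word that records a running time is taken from Miasnikov and Schupp \cite{MS}, who obtained quadratic time bounds by classical small cancellation. The code $w\mapsto wc$ and the sparse choice of relations follow \cite{Dar}.

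Miller \cite{Mil} used amalgams of free groups, and Bridson \cite{Bri} used doubles, to produce undecidable conjugacy problems. Goffer, Mihaila and Osin \cite{GMO} prescribe conjugator length by an HNN-extension of a free group over infinitely generated subgroups. Double coset normal forms for amalgams of free groups over finitely generated subgroups were developed by Duncan and Frenkel \cite{DF}. For the role of malnormality in conjugacy questions for amalgams, see \cite{BMR, Chas}. The device of cutting a word in the middle, used in Proposition \ref{prop-conjugacy}, appears in \cite{EH}.

What we add is an infinitely generated malnormal subgroup that encodes $\cL$ and yet has double coset representatives computable in linear time (Section \ref{sec-cosets}). Section \ref{sec-algorithms} turns these representatives into algorithms, and Section \ref{sec-proof} chooses the numbers $n_i$.

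\section{Preliminaries}

Elements of free groups are stored as reduced words. Free and cyclic reduction take linear time. So does string matching \cite{FP, GS}. Hence one can test in linear time whether $S'$ is a cyclic shift of $S$, by comparing lengths and searching for $S'$ in $SS$. In particular, conjugacy in a free group is decidable in linear time.

\subsection{Amalgamated products}
In $A*_HB$, a product $g_1\cdots g_k$ with $k\ge1$ is \emph{reduced} if its terms lie alternately in $A\setminus H$ and $B\setminus H$.

\begin{lemma}[{\cite[Theorems 4.4 and 4.6]{MKS}}]\label{lem-amalgam}
The following hold in $A*_HB$.
\begin{enumerate}
\item Fix representatives of the left cosets $gH\ne H$ in $A$ and in $B$. Every element is uniquely of the form $t_1\cdots t_kh$, where $k\ge0$, $h\in H$, and the $t_j$ are representatives taken alternately from the two factors. In particular, reduced products are non-trivial.
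\item A reduced product with an even number of terms is not conjugate into a factor. If two such products are conjugate, then one is obtained from the other by a cyclic shift of the terms followed by conjugation by an element of $H$.
\item An element of $A$ that is conjugate to an element of $B$ is conjugate to an element of $H$.
\end{enumerate}
\end{lemma}

We also use the corresponding facts for free products \cite[Theorems 4.1 and 4.2]{MKS}. The decomposition into syllables is unique. Two non-trivial conjugate cyclically reduced elements either lie in one factor and are conjugate there, or differ by a cyclic shift of syllables.

\subsection{Hyperbolic and lacunary hyperbolic groups}
A subgroup $H\le F$ is \emph{malnormal} if $H\cap gHg^{-1}=1$ for all $g\in F\setminus H$. The \emph{double} of $F$ along $H$ is $F*_H\bar F$, where $\bar F$ is a copy of $F$ and $h=\bar h$ for all $h\in H$. The following three classical results are needed only in Section \ref{sec-proof}.

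\begin{lemma}\label{lem-hyperbolic}\leavevmode
\begin{enumerate}
\item The double of a free group of finite rank along a finitely generated malnormal subgroup is hyperbolic \textup{(\cite{BF}, \cite[Theorem 2]{KM})}.
\item There is an algorithm which, given a finite presentation of a hyperbolic group, returns a hyperbolicity constant of its Cayley graph \textup{(\cite{Pap})}.
\item Let $G_0\to G_1\to\cdots$ be epimorphisms induced by the identity on a finite generating set $X$. Suppose that $G_i$ is $\delta_i$-hyperbolic with respect to $X$, that $G_i\to G_{i+1}$ is injective on the ball of radius $r_i$, and that $\delta_i=o(r_i)$. Then the direct limit is lacunary hyperbolic \textup{(\cite[Theorem 1.1]{OOS})}.
\end{enumerate}
\end{lemma}

\section{A class of malnormal subgroups of a free group}\label{sec-cosets}

Let $P$ be the free group on $\cA\cup\{c\}$, and let $F=P*\gen a$. A \emph{code word} is a word $wc$ with $w\in\cA^*$. Thus a code word is positive and contains $c$ only as its last letter.

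\begin{definition}\label{def-admissible}
A family $(u_m)_{m\in\mathbb Z}$ in $P$ is \emph{admissible} if $u_m=1$ outside a finite or infinite sequence $0<n_1<n_2<\cdots$, and
\begin{enumerate}
\item[(a)] the $u_{n_i}$ are pairwise distinct code words;
\item[(b)] $n_i\ge 2n_{i-1}+\|u_{n_i}\|$, where $n_0=0$;
\item[(c)] the pairs $(n_i,u_{n_i})$ with $n_i\le n$ can be listed in time $O(n)$, numbers being written in unary.
\end{enumerate}
\end{definition}

For a finite sequence, (c) is automatic. In this section and the next we fix an admissible family and put
\[
H=\gen{a^mu_ma^{-m}\mid m\in\mathbb Z}\le F .
\]
Write $p^{[m]}=a^mpa^{-m}$. The normal closure $K$ of $P$ in $F$ is the free product of the groups $P^{[m]}$, and $H$ is the free product of their subgroups $\gen{u_m}^{[m]}$. A reduced word $g\in F$ can be written as
\begin{equation}\label{eq-syllables}
g=a^{e_0}p_1a^{e_1}\cdots p_ra^{e_r}=p_1^{[m_1]}\cdots p_r^{[m_r]}\,a^e ,
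\end{equation}
where the $p_j$ are its maximal non-empty subwords from $P$, $m_j=e_0+\dots+e_{j-1}$, and $e=e_0+\dots+e_r$. We call $p_j^{[m_j]}$ a \emph{syllable of height} $m_j$. Then $|m_j|\le\|g\|$, $|m_j-e|\le\|g\|$, and
\begin{equation}\label{eq-membership}
g\in H\iff e=0\ \text{ and }\ p_j\in\gen{u_{m_j}}\ \text{ for all } j .
\end{equation}

\subsection{Double cosets}
We start with a single syllable.

\begin{lemma}\label{lem-cyclic}
Let each of $u,v$ be a code word or $1$, and let $p\in P$.
\begin{enumerate}
\item In time $O(\|u\|+\|p\|+\|v\|)$ one can write $p=u^kqv^l$, where $q$ depends only on $u$, $v$ and the double coset $\gen up\gen v$. The representative $q$ of $\gen u\gen v$ is $1$.
\item If $u^kpv^l=p$ and $u^k\ne1$, then $u=v$ and $p\in\gen u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). To \emph{trim} a word, delete its longest prefix of the form $u^i$, $i\ge0$, and then the longest suffix of the remainder of the form $v^j$, $j\ge0$. Let $\alpha$ be the least integer with $(\alpha-1)\|u\|\ge\|p\|$, or $\alpha=0$ if $u=1$. Define $\beta$ from $v$ in the same way. Let $W$ be the reduced form of $u^\alpha pv^\beta$, and let $q$ be the result of trimming $W$. This gives a factorization $p=u^kqv^l$ in the required time, and $q=1$ for $p=1$.

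Every cancellation in $u^\alpha pv^\beta$ consumes an inverse letter, and these occur only in $p$. So $W$ begins with $u$ and ends with $v$, and for $i,j\ge0$ the reduced form of $u^{\alpha+i}pv^{\beta+j}$ is $u^iWv^j$. We claim that trimming this word also gives $q$. Clearly $i$ does not matter, so we may assume that $i=0$ and $v\ne1$. Then $W$ ends with $c$. If $W$ is not a power of $u$, it is therefore not a prefix of a power of $u$. Hence the first deletion stops inside $W$, at a place independent of $j$, and the claim follows. If $W$ is a power of $u$, then everything is deleted for each $j$, because either $u=v$ or $u$ is not a prefix of $v^j$.

Thus $q$ is the trimmed reduced form of $u^ipv^j$ for all sufficiently large $i$ and $j$. This description depends only on the double coset.

(2). The cyclically reduced words $u^k$ and $v^{-l}$ are conjugate, so they are cyclic shifts of each other. Reading between successive letters $c^{\pm1}$ gives $u=v$, and then $k=-l$. So $p$ commutes with $u^k$. Since $u$ contains only one $c$, it is not a proper power, and therefore $p\in\gen u$.
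\end{proof}

\begin{lemma}\label{lem-double}\leavevmode
\begin{enumerate}
\item In time $O(\|g\|)$ one can write any $g\in F$ as $g=hdh'$, where $h,h'\in H$ and $d$ depends only on $HgH$. Moreover, $d=1$ if and only if $g\in H$.
\item $H$ is malnormal in $F$. Hence, for $g\notin H$, the elements $h,h'$ are unique.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=fa^e$ with $f\in K$. The subgroup $H'=a^eHa^{-e}$ is the free product of the groups $\gen{u_{m-e}}^{[m]}$, and $HgH=(HfH')a^e$.

\emph{The representative.} Delete syllables from the left of $f$ as long as they lie in $H$, and then from the right as long as they lie in $H'$. After renumbering, let
\[
f_0=p_1^{[m_1]}\cdots p_r^{[m_r]}
\]
be what remains. For $r\ge1$ put $u=u_{m_1}$ and $v=u_{m_r-e}$. If $r\ge2$, replace $p_1$ and $p_r$ by the representatives of $\gen up_1$ and $p_r\gen v$ given by Lemma \ref{lem-cyclic}. If $r=1$, replace $p_1$ by the representative of $\gen up_1\gen v$. If $r=0$, do nothing. Denote the result by $q(f)$, and put $d=q(f)a^e$. Then $d\in HgH$, and $d=1$ for $g\in H$.

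\emph{Invariance.} We show that $q$ is constant on each double coset $HfH'$. There is nothing to prove if $q$ is identically $1$ there, so let $q(f)\ne1$. This means that $r\ge2$, or $r=1$ and $p_1\notin\gen u\gen v$. Given $x\in H$ and $y\in H'$, write $x=x_0(u^k)^{[m_1]}$ and $y=(v^l)^{[m_r]}y_0$, where $x_0\in H$ does not end with a syllable of height $m_1$ and $y_0\in H'$ does not begin with one of height $m_r$. Then
\begin{equation}\label{eq-sandwich}
xf_0y=x_0f_1y_0 ,
\end{equation}
where $f_1$ is obtained from $f_0$ by multiplying $p_1$ by $u^k$ on the left and $p_r$ by $v^l$ on the right. The first syllable of $f_1$ is not in $H$, and the last is not in $H'$. So no syllables vanish or merge on the right of \eqref{eq-sandwich}, and the procedure deletes exactly $x_0$ and $y_0$. By Lemma \ref{lem-cyclic}(1), $q(xf_0y)=q(f)$.

\emph{Time.} Let $n=\|g\|$. On a work tape write each code word $u_m$, $m\le n$, so that it ends in cell $m$. By (b) these words do not overlap, and by (c) this takes time $O(n)$. Now read $g$, moving the head on that tape from cell $0$ one step right for each $a$ and one step left for each $a^{-1}$. When the subword $p_j$ of \eqref{eq-syllables} is reached, the head is in cell $m_j$, and the condition $p_j\in\gen{u_{m_j}}$ is tested in $O(\|p_j\|)$ steps. Reading $g^{-1}$ in the same way brings the head to the cells $m_j-e$, as needed for the deletions on the right. Lemma \ref{lem-cyclic} is applied at most twice, to words of length at most $n$. Finally, $h,d,h'$ are products of boundedly many words of length $O(n)$ obtained along the way. This proves (1).

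\emph{Malnormality.} Suppose that $g\notin H$ and $xgx'=g$ for some non-trivial $x,x'\in H$. Every element of $HgH$ satisfies an equation of this kind.

If $q(f)\ne1$, we may thus take $g=f_0a^e$, so that $xf_0y=f_0$ for some $y\in H'$. Counting syllables in \eqref{eq-sandwich} gives $x_0=y_0=1$. Hence $u^k\ne1$ and $f_1=f_0$. For $r\ge2$ this is absurd, and for $r=1$ it contradicts Lemma \ref{lem-cyclic}(2).

If $q(f)=1$, we may take $g=a^e$, where $e\ne0$. Then $x\in H\cap H'$, and any syllable of $x$ shows that $\gen{u_m}\cap\gen{u_{m-e}}\ne1$ for some $m$. By Lemma \ref{lem-cyclic}(2), $u_m=u_{m-e}\ne1$, contrary to (a).
\end{proof}

\subsection{Conjugation into $H$}

\begin{lemma}\label{lem-into}
Let $g\in F$ be a cyclically reduced word of length $n\ge1$.
\begin{enumerate}
\item If $g\in P$, then $g$ is conjugate in $F$ into $H$ if and only if $g$ is a cyclic shift of $u_m^k$ for some $m,k\in\mathbb Z$.
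\item If $g\notin P$, one can decide in time $O(n\log n)$ whether $g$ is conjugate in $F$ into $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g\in K$, that is, the exponent sum of $a$ is zero. Since $F=K\rtimes\gen a$, the question is whether some $a^sga^{-s}$ is conjugate in $K$ to an element of $H$. Cyclic shifts of syllables preserve $H$, so that element may be taken cyclically reduced in the free product $K$. For $g\in P$ the condition thus says that $g$ is conjugate in $P$ into some $\gen{u_s}$. This proves (1).

Let $g\notin P$. After a cyclic shift, $g=p_1a^{e_1}\cdots p_ra^{e_r}$ with all $p_j\ne1$, all $e_j\ne0$, and $r\ge2$. The first syllable has height $0$ and the last has height $-e_r\ne0$, so $g$ is cyclically reduced in $K$. Therefore $g$ is conjugate into $H$ if and only if $a^sga^{-s}\in H$ for some $s$. In that case, by \eqref{eq-membership}, $s$ and $s+e_1$ are distinct terms of the sequence $(n_i)$. The larger is at least twice the smaller, so $s\le2|e_1|\le2n$. There are $O(\log n)$ terms $n_i\le 2n$, and Lemma \ref{lem-double} tests each of them in time $O(n)$.
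\end{proof}

\section{Algorithms}\label{sec-algorithms}

Let $G=F*_H\bar F$, generated by $X$, and let $\pi\colon G\to F$ be the retraction that erases bars.

\subsection{Normal forms}

\begin{lemma}\label{lem-short}
A word of length $n$ is equal in $G$ either to a word of length at most $n$ lying in $H$, or to a reduced product of total length at most $n$.
\end{lemma}

\begin{proof}
Cut the word into maximal barred and unbarred subwords. If there are at least two and one of them lies in $H$, add or remove its bars, so that it merges with its neighbors. This keeps the length and lowers the number of subwords. Repeat as long as possible.
\end{proof}

Let $D$ consist of the representatives $d\ne1$ from Lemma \ref{lem-double} and their copies $\bar d$. By that lemma, each left coset $gH\ne H$ in $F$ or $\bar F$ equals $hdH$ for exactly one pair $(h,d)\in H\times D$. By Lemma \ref{lem-amalgam}(1), every element of $G$ therefore has a unique \emph{normal form}
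\begin{equation}\label{eq-normal}
h_0\,d_1\,h_1\cdots d_k\,h_k,\qquad k\ge0,
\end{equation}
where $h_j\in H$ and the $d_j\in D$ lie alternately in the two factors. We store it as a list of reduced words, writing the $h_j$ without bars.

\begin{proposition}\label{prop-normal}
The normal form of a word $W$ of length $n$ has total length $O(n)$ and can be computed in time $O(n\log n)$.
\end{proposition}

\begin{proof}
A reduced product is converted into its normal form in linear time: apply Lemma \ref{lem-double} to each term, and multiply adjacent elements of $H$. Together with Lemma \ref{lem-short} and uniqueness, this gives the bound on the length.

For the computation, split $W$ into halves, $W=W_1W_2$, and recursively find the normal forms of $W_1^{-1}$ and $W_2$. Regarding each pair $h_{j-1}d_j$ as one coset representative, write them as $t_1\cdots t_kh$ and $s_1\cdots s_lh'$. Let $r\le\min(k,l)$ be maximal such that $t_j=s_j$ for all $j\le r$. Then
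\[
W=h^{-1}\,t_k^{-1}\cdots t_{r+1}^{-1}\;s_{r+1}\cdots s_l\,h' \quad\text{in } G.
\]
If $t_{r+1}$ and $s_{r+1}$ both exist and lie in the same factor, merge $t_{r+1}^{-1}s_{r+1}$ into one term. This term is not in $H$, since the two representatives are distinct. Absorbing $h^{-1}$ and $h'$ into the end terms, we obtain an element of $H$ or a reduced product, which we convert into normal form.

By the bound on the length, the work outside the two recursive calls is $O(n)$. The recursion has depth $O(\log n)$, so the total time is $O(n\log n)$.
\end{proof}

\subsection{The conjugacy algorithm}
First observe that for $g\in F$,
\begin{equation}\label{eq-mirror}
g \text{ is conjugate to } \bar g \text{ in } G\iff g\text{ is conjugate in } F \text{ into } H .
\end{equation}
Indeed, if $g$ is conjugate in $F$ to $h\in H$, then $\bar g$ is conjugate to $\bar h=h$. For the converse, use Lemma \ref{lem-amalgam}(3) and apply $\pi$.

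\begin{proposition}\label{prop-conjugacy}
There is an algorithm which, on a pair $(U,V)$ of length $n$, runs in time $O(n\log n)$ and either decides whether $U$ and $V$ are conjugate in $G$, or returns a word $w\in\cA^*$ such that they are conjugate if and only if $wc$ is one of the $u_m$. The word $w$ is determined by $U$ alone, and $\|w\|<\|U\|$.
\end{proposition}

\begin{proof}
We first replace each of $U,V$ by a conjugate of length $O(n)$ of one of two types: an element of a factor, or a normal form $d_1h_1\cdots d_kh_k$ with $k\ge2$ even.

To do so, compute the normal form \eqref{eq-normal}. If $k\le1$, we have the first type. If $k\ge2$ is even, conjugation by $h_0$ gives the second. If $k=2r+1\ge3$, regard the element as a reduced product $g_1\cdots g_k$ and pass to its conjugate
\[
(g_{r+1}\cdots g_k)(g_1\cdots g_r).
\]
At the junction, terms merge in pairs for as long as the merged term lies in $H$. If some merged term is outside $H$, we reach a reduced product with an even number of terms. Otherwise we reach an element of $g_{r+1}H$. So after one more application of Proposition \ref{prop-normal} we are in one of the previous situations.

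By Lemma \ref{lem-amalgam}(2), elements of different types are not conjugate. Two cases remain.

\emph{Case 1. The elements are $d_1h_1\cdots d_kh_k$ and $d'_1h'_1\cdots d'_lh'_l$.} By Lemma \ref{lem-amalgam}(2), they are conjugate if and only if
\[
d'_1h'_1\cdots d'_lh'_l=h\,(d_jh_j\cdots d_kh_k\,d_1h_1\cdots d_{j-1}h_{j-1})\,h^{-1}
\]
for some $j$ and some $h\in H$. The normal form of the left side begins with the entry $1\in H$, and that of the right side begins with $h$. Hence $h=1$. So the elements are conjugate exactly when the lists of pairs $(d_j,h_j)$ and $(d'_j,h'_j)$ are cyclic shifts of each other. Writing the lists as strings with separators, we test this in linear time.

\emph{Case 2. Each element lies in a factor.} If $\pi(U)$ and $\pi(V)$ are not conjugate in $F$, answer no. If they are conjugate and our two elements lie in a common factor, answer yes, since $\pi$ maps each factor isomorphically onto $F$. Otherwise the elements are conjugate, in some order, to $g$ and $\bar g$, where $g\ne1$ is the cyclic reduction of $\pi(U)$. By \eqref{eq-mirror}, we must decide whether $g$ is conjugate in $F$ into $H$.

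If $g\notin P$, apply Lemma \ref{lem-into}(2). If $g\in P$, check whether $g$ or $g^{-1}$ is a cyclic shift of a positive power of a code word $wc$. This takes linear time, because the only candidate for $w$ is read between cyclically successive letters $c$. If there is no such $w$, answer no, and otherwise return $w$. This is correct by Lemma \ref{lem-into}(1), and $\|wc\|\le\|g\|\le\|U\|$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{Definition of $\GL$}
We construct an admissible family with $u_{n_i}=w_ic$ by induction, starting from $n_0=0$ and the empty list. Suppose that $(n_1,w_1),\dots,(n_i,w_i)$ define an admissible family. Let $H_i\le F$ be the corresponding subgroup, and let $G_i=F*_{H_i}\bar F$. This group is given by the first $i$ relations of \eqref{eq-group}, and it is hyperbolic by Lemmas \ref{lem-double}(2) and \ref{lem-hyperbolic}(1).

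Fix a Turing machine $M$ which, given such a list, does the following.
\begin{enumerate}
\item It computes an integer hyperbolicity constant $\delta_i\ge1$ of $G_i$, using Lemma \ref{lem-hyperbolic}(2), and writes $i\delta_i$ in unary.
\item It enumerates $\cL$ until it finds a word $w_{i+1}\notin\{w_1,\dots,w_i\}$, and writes $w_{i+1}c$.
\end{enumerate}
If $M$ halts after $\tau$ steps, put $n_{i+1}=2n_i+\tau$. If it does not halt, then $\cL=\{w_1,\dots,w_i\}$ and the sequence ends. Since $M$ writes at most one symbol per step on each tape,
\begin{equation}\label{eq-growth}
n_{i+1}\ge2n_i+\|w_{i+1}c\|\qquad\text{and}\qquad n_{i+1}\ge i\delta_i .
\end{equation}
Thus conditions (a) and (b) of Definition \ref{def-admissible} persist.

To verify (c) for the whole family, repeat the construction with a clock, stopping as soon as a run of $M$ exceeds $n$ steps or a term exceeds $n$. The stage producing $n_i$ costs $O(n_i)$, the terms $n_i\le n$ add up to at most $2n$, and the last stage costs $O(n)$.

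So the family is admissible, and its code words are exactly the words $wc$ with $w\in\cL$. Let $\GL=F*_H\bar F$ be the corresponding double. This is the group \eqref{eq-group}.

\subsection{Main properties of $\GL$}

\begin{lemma}\label{lem-lacunary}
$\GL$ is lacunary hyperbolic.
\end{lemma}

\begin{proof}
If $\cL$ is finite, then $\GL$ is one of the hyperbolic groups $G_i$. Otherwise it is their direct limit. By \eqref{eq-membership}, a word in $F$ of length less than $n_{i+1}$ lies in $H_{i+1}$ only if it lies in $H_i$. By Lemma \ref{lem-short}, a non-trivial element of $G_i$ of length less than $n_{i+1}$ either lies in $H_i\le F$ or is a reduced product with terms shorter than $n_{i+1}$. Such a product stays reduced in $G_{i+1}$, so in both cases the element stays non-trivial. Hence $G_i\to G_{i+1}$ is injective on every ball of radius less than $n_{i+1}/2$. By \eqref{eq-growth}, Lemma \ref{lem-hyperbolic}(3) applies.
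\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In view of Lemma \ref{lem-lacunary}, only the four algorithmic statements remain.

(I). Compute the normal form by Proposition \ref{prop-normal}.

(II.i). Run the algorithm of Proposition \ref{prop-conjugacy} on $(U,V)$. If it returns $w$, put $\phi(U,V)=w$. If it answers yes or no, let $\phi(U,V)$ be a fixed word inside or outside $\cL$, respectively. When there is no such word, return the answer, as in Definition \ref{def-reduction}.

(II.ii). Put $\phi(w)=(wc,\bar w\bar c)$. By \eqref{eq-mirror} and Lemma \ref{lem-into}(1), these two words are conjugate in $\GL$ if and only if $w\in\cL$.

(II.iii). Fix a word $U$ representing $g_0$. As $V$ varies, the algorithm of Proposition \ref{prop-conjugacy} can return at most one word $w$. Build into the algorithm the single bit telling whether this $w$ belongs to $\cL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-time}]
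The word returned in Proposition \ref{prop-conjugacy} is shorter than the input. So if $\cL\in DTime(f(n))$, then conjugacy of words over $X$ is decidable in time $O(n\log n+f(n))$. For the converse, take as generators all elements of length at most $3$ over $X$. In these generators the pair $(wc,\bar w\bar c)$ can be written, in linear time, with length at most $2\lceil(\|w\|+1)/3\rceil$. This is at most $\|w\|$ for all but finitely many $w$.
\end{proof}

\end{document}
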